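\documentclass[12pt, a4paper, reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Fix}{Fix}

\title[Strongly invertible knots and odd functions]{Strongly invertible knots, odd functions,\\ and Poincar\'e duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Alfieri--Boyle signature of a strongly invertible knot is well defined and is a concordance homomorphism, using Poincar\'e duality in place of the $G$-signature theorem.
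\end{abstract}

\maketitle

\section{Introduction}

A \emph{strong inversion} of a knot $K\subset S^3$ is an orientation-preserving involution $\rho$ of $S^3$ that maps $K$ to itself and reverses its orientation. Its fixed set is an unknotted circle $A$, which $K$ divides into two half-axes $h$ and $h'$. The knot is \emph{directed} once one of them, $h$, has been selected and oriented. Sakuma \cite{Sakuma} organized directed knots into an equivariant concordance group $\mathcal{C}^{\mathrm{inv}}$.

To get a signature, take an invariant surface $F\subset D^4$ with boundary $K$ and lift $\rho$ to an involution $\wt\rho$ of the double branched cover $W$. The signature $\sign(W,\wt\rho)$ of this involution depends on $F$. Boyle and Issa \cite{BI} obtained an invariant by allowing only butterfly surfaces, which not every knot bounds. Alfieri and Boyle \cite{AB} allowed all surfaces and subtracted the Euler number of the fixed surface $\Delta\subset W$, taken relative to a canonical longitude $\wt\gamma$. Their main result is the following; the definitions are recalled in Section~\ref{sec:group}.

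\begin{thm}[{\cite[Theorem 5.1]{AB}}]\label{thm:main}
For a directed strongly invertible knot $K$, the integer
\[
\wt\sigma(K)=\sign(W,\wt\rho)-e(\Delta,\wt\gamma)
\]
is the same for all equivariant surfaces $F$. It defines a homomorphism $\wt\sigma\colon\mathcal{C}^{\mathrm{inv}}\to\Z$.
\end{thm}

The proof in \cite{AB} glues two covers into a closed manifold and applies Novikov additivity and the Atiyah--Singer $G$-signature theorem \cite{AS}. We use neither, and no bordism theory. Instead we evaluate $\wt\sigma(K)$ on the double branched cover $\Sigma(K)=\partial W$, where $F$ plays no role.

\begin{thm}\label{thm:formula}
Let $\varphi\colon\Sigma(K)\to\R$ be a smooth function with $\varphi\circ\wt\rho=-\varphi$. Suppose that $0$ is a regular value, and that $\wt\gamma$ is the push-off of the fixed circle along the gradient of $\varphi$. Such functions exist, and for every equivariant surface $F$,
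\[
\sign(W,\wt\rho)-e(\Delta,\wt\gamma)=-\sigma(\lambda_\varphi),
\]
where $\sigma(\lambda_\varphi)$ is the signature of the form $\lambda_\varphi(x,y)=\lk(x,\wt\rho y)$ on $H_1(\{\varphi\geq0\};\R)$.
\end{thm}

The idea is to extend $\varphi$ to an odd function on $W$. If its zero set is smooth, it cuts $W$ into two halves exchanged by $\wt\rho$, and either half supplies a Lagrangian subspace. In general the zero set has one singular point for each self-intersection of $\Delta$. Each such point contributes the linking number of a Hopf link, and these contributions add up to $e(\Delta,\wt\gamma)$. The argument takes three steps (Section~\ref{sec:odd}), and its only tools are Poincar\'e--Lefschetz duality and transversality. It applies unchanged when $\Delta$ has closed or non-orientable components, and when $\wt\rho$ has isolated fixed points.

The idea of cutting a manifold into two halves exchanged by an involution is classical. Browder and Livesay \cite{BL} used it to define an invariant of free involutions, and Hirzebruch and J\"anich \cite{HJ} identified that invariant with a signature defect. Our Lemma~\ref{lem:duality} is a version of their identity in terms of linking numbers. The closest earlier work is the topological proof of the signature theorem for involutions by J\"anich and Ossa \cite{JO}; see Gilmer \cite{Gilmer} and Gordon \cite{Gordon} for finite groups. Any of these can replace \cite{AS} in the gluing argument, whereas here we do not pass through a closed manifold at all. In another direction, Di Prisa \cite{DP} computed $\wt\sigma$ from special invariant Seifert surfaces, showed that it factors through an algebraic concordance group, and expressed it by classical signatures.

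We also prove the other theorems in the introduction of \cite{AB}. Here we follow the geometric ideas of that paper, and claim no novelty beyond deriving the Euler numbers from the single identity \eqref{eq:slab}.

\begin{thm}[{\cite[Theorem 1.3]{AB}}]\label{thm:genus}
The butterfly $4$-genus satisfies $|\wt\sigma(K)|\leq 2\,\wt{bg}_4(K)$.
\end{thm}

\begin{thm}[{\cite[Theorems 1.1 and 1.2]{AB}}]\label{thm:diagram}
Given an admissible diagram of $K$, let $n$ be the sum of the signs of the crossings off the axis between the two arcs of $K\setminus A$. Then the admissible checkerboard surface has $e(\Delta,\wt\gamma)=-n$. If the diagram is alternating, then $\wt\sigma(K)=n$.
\end{thm}

\section{The concordance group and its branched coverings}\label{sec:group}

This section only recalls definitions and standard facts. Everything is smooth, and homology has real coefficients unless stated otherwise.

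\subsection{Equivariant surfaces and concordances}
The two points of $K\cap A$ divide $K$ into arcs $a$ and $b=\rho(a)$. We orient both from the initial point of $h$ to its terminal point.

\begin{defi}
An \emph{equivariant surface} is a compact, properly embedded surface $F\subset D^4$ with $\partial F=K$, together with an involution of $(D^4,F)$ extending $\rho$ and again called $\rho$. It is a \emph{butterfly surface} if it is connected and orientable, and $F\cap\Fix(\rho)$ is an arc that separates $F$. The least genus of a butterfly surface is $\wt{bg}_4(K)$.
\end{defi}

We do not assume that $F$ is orientable or that the extension is linear. By Smith theory, $\Fix(\rho)\subset D^4$ is a disk. Every $K$ bounds an equivariant surface, obtained by pushing in an invariant Seifert surface \cite[Proposition 1]{BI}.

An \emph{equivariant concordance} from $K_0$ to $K_1$ is a concordance $F\subset S^3\times I$ preserved by an involution that extends both strong inversions. The fixed set of this involution is an annulus, which $F$ cuts into two rectangles. One requires that $h_0$ and $h_1$ lie on the same rectangle, with matching orientations \cite[Section 2]{BI}. The product in $\mathcal{C}^{\mathrm{inv}}$ is the equivariant connected sum, taken at the terminal point of $h_0$ and the initial point of $h_1$. It joins $h_0$ to $h_1$ and $h_0'$ to $h_1'$.

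\subsection{Lifting the involution}
Let $\pi\colon\Sigma(K)\to S^3$ be the double branched covering. Near a point of $K\cap A$ there are coordinates $(z,t)\in\C\times\R$ in which
\[
K=\{z=0\},\qquad \rho(z,t)=(\bar z,-t),\qquad h'=\R_{\geq0}\times\{0\}.
\]
The covering is $z=w^2$, and the two lifts of $\rho$ are $(w,t)\mapsto(\pm\bar w,-t)$. So one lift $\wt\rho$ fixes the circle $\wt h'=\pi^{-1}(h')$ pointwise and exchanges the sheets over $h$. This is the \emph{distinguished lift}.

Let $Z$ be $D^4$ or $S^3\times I$, and let $F\subset Z$ be an equivariant surface or concordance. The double cover $\pi\colon W\to Z$ branched along $F$ is determined by the condition that no meridian lifts to a loop. Hence $\rho$ lifts to $W$, and one lift is an involution $\wt\rho$ extending the distinguished lift on the boundary. Its fixed set consists of a surface $\Delta$, bounded by the circle or circles $\wt h'$, and finitely many interior points.

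We need three standard facts about these covers.
\begin{enumerate}
\item[(H1)] $\Sigma(K)$ is a rational homology sphere.
\item[(H2)] If $F\subset D^4$ is connected, then $b_1(W)=b_3(W)=0$ and $b_2(W)=b_1(F)$.
\item[(H3)] If $F$ is a concordance, then $H_2(W)=0$.
\end{enumerate}
They follow from the Smith exact sequence $H_i(Z,F)\to H_i(W)\to H_i(Z)$ with $\Z/2$ coefficients \cite[Chapter III]{Bredon}, and its analogue for $(S^3,K)$. For (H2) one also uses $\chi(W)=2-\chi(F)$, and for (H3) the five lemma.

\subsection{Euler numbers and the canonical longitude}
For a longitude $\kappa$ of $\partial\Delta$, the \emph{relative Euler number} $e(\Delta,\kappa)$ is the signed count of intersections of $\Delta$ with a generic push-off bounded by $\kappa$. The sign of an intersection is computed from either local orientation of $\Delta$, carried over to the push-off. So $\Delta$ need not be orientable.

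By a \emph{band} we mean a thin rectangle $B=h'\times[-1,1]\subset S^3$ with core $h'$, on which $\rho$ acts by $(p,t)\mapsto(p,-t)$. We require that it meets $K$ in $\partial h'\times[-1,1]$, and that the edge $h'\times\{1\}$ has both ends on $a$. Surgery along $B$ turns $K$ into a two-component link $L_B$. We orient $L_B$ by $a$ and $b$, so that the two edges of $B$ run in parallel.

The preimage of $B$ is an annulus with core $\wt h'$, so $\wt\gamma_B=\pi^{-1}(h'\times\{1\})$ is a longitude of $\wt h'$. Up to isotopy, any two bands differ by full twists. A right-handed twist adds $1$ to $\lk(L_B)$ and, since it lifts to two twists, adds $2$ to the framing $\wt\gamma_B$. The \emph{canonical band} is the one with $\lk(L_B)=0$, and its longitude is the \emph{canonical longitude} $\wt\gamma$. Thus for $F\subset D^4$ and any band $B$,
\begin{equation}\label{eq:twist}
e(\Delta,\wt\gamma)=e(\Delta,\wt\gamma_B)-2\lk(L_B).
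\end{equation}

\section{Signatures of involutions and odd functions}\label{sec:odd}

Let $T$ be an orientation-preserving involution of a compact oriented $4$-manifold $X$. Then $\sign(X,T)$ is the signature of the symmetric form $x\cdot Ty$ on $H_2(X)$. Equivalently, it is the signature of the intersection form on the $+1$ eigenspace of $T$ minus that on the $-1$ eigenspace.

A function $f$ on a manifold $M$ with an involution $T$ is \emph{odd} if $f\circ T=-f$. It is \emph{regular} if $0$ is a regular value of both $f$ and $f|_{\partial M}$. In that case $T$ exchanges the two \emph{halves} $M_\pm=\{\pm f\geq0\}$.

Suppose that $Y$ is a disjoint union of oriented rational homology $3$-spheres, that $T$ preserves its orientation, and that $\varphi$ is a regular odd function on $Y$. A cycle in the interior of $Y_+$ is disjoint from the image under $T$ of any other. So
\[
\lambda_\varphi(x,y)=\lk(x,Ty)
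\]
is a well-defined symmetric form on $H_1(Y_+)$. Recall that $\lk(x,y)$ is the intersection number of $2$-chains that $x$ and $y$ bound in $Y\times[0,1]$, where $Y=Y\times\{1\}$ carries the boundary orientation.

\subsection{Duality}

\begin{lem}\label{lem:duality}
Suppose that $Y=\partial X$ is a union of rational homology spheres, and that $f$ is a regular odd function on $X$. Then $\sign(X,T)+\sigma(\lambda_{f|_Y})=0$.
\end{lem}

\begin{proof}
Put $N=f^{-1}(0)$, so that $\partial X=Y_+\cup Y_-$ and $\partial X_-=N\cup Y_-$. By Poincar\'e--Lefschetz duality \cite[Theorem 3.43]{Hatcher}, the intersection pairings
\[
H_2(X,Y_+)\times H_2(X,Y_-)\to\R,\qquad H_2(X_-,N)\times H_2(X_-,Y_-)\to\R
\]
are perfect. Hence $Q(x,y)=x\cdot Ty$ is a nondegenerate symmetric form on $H_2(X,Y_+)$. We compute its signature in two ways.

First consider the exact sequence of the triple $(X,X_+,Y_+)$:
\[
H_2(X_+,Y_+)\xrightarrow{\ i\ }H_2(X,Y_+)\xrightarrow{\ j\ }H_2(X,X_+)\cong H_2(X_-,N).
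\]
We have $Q(x,i(y))=j(x)\cdot Ty$, and $Ty$ ranges over all of $H_2(X_-,Y_-)$. Therefore $(\im i)^\perp=\ker j=\im i$, and $\sigma(Q)=0$.

Second, since $H_1(Y)=H_2(Y)=0$, the sequence of the pair $(X,Y_+)$ reduces to
\[
0\to H_2(X)\to H_2(X,Y_+)\to H_1(Y_+)\to0 .
\]
It is split by $H_1(Y_+)\cong H_2(Y,Y_+)\to H_2(X,Y_+)$. The summand $H_1(Y_+)$ is represented by chains in a collar of $Y$, and the summand $H_2(X)$ by cycles outside that collar. So the two summands are orthogonal. On $H_2(X)$ the form $Q$ is $x\cdot Ty$, and on $H_1(Y_+)$ it is $\lk(x,Ty)$. Thus $\sigma(Q)=\sign(X,T)+\sigma(\lambda_{f|_Y})$.
\end{proof}

\subsection{General position}
An odd function vanishes on the fixed set. Its differential along each fixed component is therefore a section of the conormal bundle.

\begin{lem}\label{lem:generic}
Let $f_0$ be an odd function on a compact manifold $M$ with an involution $T$. There is an odd function $f$, arbitrarily $C^1$-close to $f_0$ and equal to it on $\partial M$, such that in the interior of $M$:
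\begin{enumerate}
\item $df\neq0$ at every zero of $f$ that is not fixed by $T$;
\item along each fixed component, $df$ is transverse to the zero section of the conormal bundle.
\end{enumerate}
\end{lem}

\begin{proof}
Choose an embedding $u\colon M\to\R^m$ and an invariant function $r\geq0$ vanishing exactly on $\partial M$. For $c\in\R^m$ put
\[
f_c=f_0+r\,\langle c,\,u-u\circ T\rangle .
\]
Let $p$ be an interior point. If $Tp\neq p$, the affine map $c\mapsto f_c(p)$ is onto $\R$. If $Tp=p$, the affine map $c\mapsto d_pf_c=d_pf_0+r(p)\langle c,\,du\circ(1-dT)\rangle$ is onto the conormal space at $p$. By the parametric transversality theorem, $f_c$ satisfies (1) and (2) for almost every $c$.
\end{proof}

Now let $Y$ be a closed $3$-manifold whose involution fixes a link, and let $\kappa$ be a longitude of that link. A regular odd function $\varphi$ is \emph{adapted} to $\kappa$ if $\kappa$ is isotopic, as a longitude, to the push-off along the gradient of $\varphi$.

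Adapted functions exist. Around each fixed circle take a neighborhood $S^1\times D^2$ with $T(\theta,v)=(\theta,-v)$ and $\kappa=S^1\times\{(1,0)\}$. Cut off the coordinate $v_1$ by an invariant bump function, extend by zero, and apply Lemma~\ref{lem:generic}.

\subsection{The signature formula}

\begin{prop}\label{prop:formula}
Let $W$ be a compact, connected, oriented $4$-manifold whose boundary $Y$ is a union of rational homology spheres. Let $T\neq\mathrm{id}$ be an orientation-preserving involution of $W$, and let $\Delta$ be the two-dimensional part of its fixed set. If $\varphi\colon Y\to\R$ is adapted to a longitude $\kappa$ of $\partial\Delta$, then
\[
\sign(W,T)-e(\Delta,\kappa)=-\sigma(\lambda_\varphi).
\]
\end{prop}

\begin{proof}
Extend $\varphi$ to $W$, take the odd part, and perturb it by Lemma~\ref{lem:generic} to a function $f$. At an isolated fixed point, condition (2) says that $df\neq0$. So the only critical points of $f$ in $f^{-1}(0)$ are the zeros of $df|_\Delta$. These are transverse and none lies on $\partial\Delta$, so there are finitely many, say $p_1,\dots,p_k$. Push $\Delta$ off along the gradient of $f$, for an invariant metric. The push-off is bounded by $\kappa$ and meets $\Delta$ at the points $p_i$, with signs $\epsilon_i$. Thus
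\[
e(\Delta,\kappa)=\epsilon_1+\dots+\epsilon_k .
\]

Near $p_i$ take coordinates $(u,v)\in\R^2\times\R^2$ with $T(u,v)=(u,-v)$. Since $f(u,0)=0$,
\[
f=\langle x,v\rangle,\qquad\text{where}\quad x(u,v)=\int_0^1\nabla_vf(u,tv)\,dt .
\]
The map $x$ is even in $v$, and by transversality $u\mapsto x(u,0)$ is a local diffeomorphism. So $(x,v)$ are coordinates centered at $p_i$, in which $T(x,v)=(x,-v)$. We may take the metric to be Euclidean in these coordinates. Then $\Delta=\{v=0\}$, and its push-off is, up to scale, the plane $P=\{v=x\}$. Orient $\Delta$, $P$ and $T(P)=\{v=-x\}$ by $x$. The intersections $\Delta\cdot P$ and $P\cdot T(P)$ have the same sign, because
\[
\det\begin{pmatrix}I&0\\ I&I\end{pmatrix}=1\qquad\text{and}\qquad\det\begin{pmatrix}I&I\\ I&-I\end{pmatrix}=4 .
\]
Hence $P\cdot T(P)=\epsilon_i$.

Let $S_i$ be the boundary of a small round ball about $p_i$. Since $4f=|x+v|^2-|x-v|^2$, the function $f$ is regular on $S_i$, and the half $\{f\geq0\}$ is a solid torus with core $c=P\cap S_i$. The Hopf link $c\cup T(c)$ has linking number $P\cdot T(P)$. So the form $\lambda$ of $S_i$ is the $1\times1$ matrix $(\epsilon_i)$.

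Let $X$ be $W$ with the interiors of these balls removed. Then $\sign(X,T)=\sign(W,T)$, the function $f$ is regular on $X$, and $\partial X=Y\sqcup-S_1\sqcup\dots\sqcup-S_k$. Lemma~\ref{lem:duality} gives
\[
\sign(W,T)+\sigma(\lambda_\varphi)-(\epsilon_1+\dots+\epsilon_k)=0. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
We saw that functions adapted to $\wt\gamma$ exist. By (H1), Proposition~\ref{prop:formula} applies with $T=\wt\rho$ and $\kappa=\wt\gamma$.
\end{proof}

\section{Correction terms and concordance}

\subsection{The Euler number as a linking number}
Let $F\subset Z$ be either a concordance, or an equivariant surface in $D^4$ whose fixed set is a single arc. Then $F$ cuts $\Fix(\rho)$ into two disks. Let $R$ be the one containing the unmarked half-axis or half-axes. The lift $\wt\rho$ fixes both sheets over $R$ and exchanges them over the other disk, so $\Fix(\wt\rho)=\Delta=\pi^{-1}(R)$.

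Let $s$ be a nowhere-zero normal field on $R$ that is tangent to $F$ along $R\cap F$. Since $R$ is a disk, we may prescribe $s$ on any proper subarc of $\partial R$. Suppose that $s$ points along $a$ at both ends of each unmarked half-axis. Thicken $R$ in the directions $\pm s$ to an invariant slab $R\times[-1,1]$. It meets $F$ in $(R\cap F)\times[-1,1]$, and it meets each component of $\partial Z$ in a band $B$.

In the local model $z=w^2$, the half-space $\{z\in\R_{\geq0}\}$ has preimage $\{w\in\R\}$. So the preimage of the slab is $\Delta\times[-1,1]$. Its face $\Delta\times\{1\}$ is a push-off disjoint from $\Delta$, whence $e(\Delta,\wt\gamma_B)=0$. For $Z=D^4$, formula \eqref{eq:twist} becomes
\begin{equation}\label{eq:slab}
e(\Delta,\wt\gamma)=-2\lk(L_B).
\end{equation}

The next lemma, with its proof, is essentially \cite[Theorem 7.6]{AB}.

\begin{lem}\label{lem:vanish}
If $F$ is a butterfly surface or an equivariant concordance, then the Euler number of $\Delta$ relative to the canonical longitudes is zero.
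\end{lem}

\begin{proof}
The fixed set cuts $F$ into two pieces $F_a$ and $\rho(F_a)$. Name the arcs of each boundary knot so that $a\subset F_a$, and choose $s$ pointing into $F_a$ along $R\cap F$. For a concordance, prescribe $s$ on the third side $h_0'$ of the rectangle $R$ as well, so that $B_0$ is the canonical band of $K_0$.

Remove $(R\cap F)\times[0,1)$ from $F_a$ and attach $R\times\{1\}$. The result is an orientable surface $S$ disjoint from $\rho(S)$. For a butterfly surface, $S$ and $\rho(S)$ are bounded by the two components of $L_B$, so $\lk(L_B)=0$. For a concordance, they are annuli joining $L_{B_0}$ to $L_{B_1}$, so $\lk(L_{B_1})=\lk(L_{B_0})=0$. In both cases the bands cut out by the slab are canonical, and $\Delta\times\{1\}$ is the required disjoint push-off.
\end{proof}

\subsection{Invariance and additivity}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The right side of the formula in Theorem~\ref{thm:formula} does not involve $F$. Hence $\wt\sigma(K)$ is well defined, and it equals $-\sigma(\lambda_\varphi)$ for every $\varphi$ adapted to $\wt\gamma$.

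Let $W$ be the double cover branched along an equivariant concordance, so that $\partial W=\Sigma(K_1)\sqcup-\Sigma(K_0)$. Apply Proposition~\ref{prop:formula} with the canonical longitudes. The left side vanishes by (H3) and Lemma~\ref{lem:vanish}, and the right side is $\wt\sigma(K_1)-\wt\sigma(K_0)$. So $\wt\sigma$ is defined on $\mathcal{C}^{\mathrm{inv}}$.

For additivity we argue as in \cite[Proposition 17]{BI}. Given equivariant surfaces $F_0$ and $F_1$, their equivariant boundary sum is an equivariant surface for $K_0\#K_1$. Its cover is $W_0\natural W_1$. The distinguished lifts glue to the distinguished lift, with fixed surface $\Delta_0\natural\Delta_1$, and the terms $\sign(W_i,\wt\rho)$ add.

The canonical bands $B_0$ and $B_1$ join to a band $B$. As a cycle, each component of $L_B$ is the sum of a component of $L_{B_0}$ and a component of $L_{B_1}$. These two links lie on opposite sides of the summing sphere, so $\lk(L_B)=0+0$ and $B$ is canonical. Push-offs of $\Delta_0$ and $\Delta_1$ bounded by the canonical longitudes therefore join to such a push-off of $\Delta_0\natural\Delta_1$, with no new intersections. So the Euler numbers add too.
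\end{proof}

\section{Examples and applications}

\subsection{Butterfly genus}

\begin{proof}[Proof of Theorem \ref{thm:genus}]
If $F$ is a butterfly surface, Lemma~\ref{lem:vanish} and (H2) give
\[
|\wt\sigma(K)|=|\sign(W,\wt\rho)|\leq b_2(W)=2\operatorname{genus}(F). \qedhere
\]
\end{proof}

\subsection{Admissible diagrams}
A symmetric diagram, drawn on an invariant $2$-sphere containing $A$, is \emph{admissible} if it has no crossing on $h'$. One of its checkerboard surfaces then meets $A$ exactly in $h$. This is the \emph{admissible checkerboard surface} $F$, which we push radially into $D^4$, extending $\rho$ linearly. The sign $\epsilon(c)$ of a crossing is computed from the orientations of $a$ and $b$.

\begin{proof}[Proof of Theorem \ref{thm:diagram}]
At a crossing $c$ on $h$, the involution exchanges the two strands. So one belongs to $a$, the other belongs to $b$, and they run in the same direction along the axis. The ribbon of $F$ around $h$ thus makes a half twist of sign $\epsilon(c)$ at $c$, and it lies flat away from these crossings. In the diagram, an edge of this ribbon changes sides of the axis at exactly the same crossings as $a$ does. Hence a field $s$ that points along $a$ at one end of $h$ does so at the other end too, and \eqref{eq:slab} applies.

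Extend $s$ radially over the thin region between $h$ and its pushed-in copy. It is then a nowhere-zero normal field on the whole flat disk $\Fix(\rho)$. So it induces the zero framing of $A$, which is the blackboard framing. The signed number of half twists in $B$ is therefore $-\sum_{c\in h}\epsilon(c)$. Counting the crossings between the two components of $L_B$ gives
\[
2\lk(L_B)=\sum_{c\in a\cap b}\epsilon(c)-\sum_{c\in h}\epsilon(c)=n .
\]
By \eqref{eq:slab}, $e(\Delta,\wt\gamma)=-n$.

Now suppose that the diagram is alternating. The intersection form of $W$ is the Goeritz form of $F$ \cite[Theorems 1 and 3]{GL}; this identification does not use the $G$-signature theorem. For an alternating diagram the Goeritz form is, up to sign, the reduced Laplacian of a connected graph, and so it is definite. Consequently $\sign(W,\wt\rho)=\pm\tr(\wt\rho\,|\,H_2(W))$. The fixed set $\Delta$ is a disk, being two copies of $R$ glued along an arc. By (H2), the Lefschetz formula reads
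\[
1+\tr(\wt\rho\,|\,H_2(W))=\chi(\Delta)=1 .
\]
So $\sign(W,\wt\rho)=0$ and $\wt\sigma(K)=n$.
\end{proof}

\begin{exa}
Take the standard diagram of the positive torus knot $T(2,2m+1)$, with $h$ passing through a crossing. It is alternating and admissible. Every crossing is between $a$ and $b$ and has $\epsilon=-1$, and exactly one lies on the axis. Hence $\wt\sigma=-2m$, in agreement with \cite{AB}.
\end{exa}

\subsection{Final remarks}
Proposition~\ref{prop:formula} makes no use of branched coverings. So $\wt\sigma(K)$ can be computed from any compact oriented $4$-manifold with boundary $\Sigma(K)$ over which $\wt\rho$ extends as a smooth involution. When the boundary is empty, the same proposition gives the classical formula $\sign(W,T)=\Delta\cdot\Delta$ for involutions of closed $4$-manifolds.

\end{document}
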